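\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title{\bf A short construction of dual Lagrangian torus fibrations of Calabi-Yau hypersurfaces in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of a theorem of Ruan \cite[Theorem 1.1]{R}. It says that the two threefolds of a Batyrev mirror pair carry dual Lagrangian torus fibrations over a $3$-sphere, singular along a common graph.

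Batyrev \cite{B} obtains mirror pairs from dual reflexive polytopes, while Strominger, Yau and Zaslow \cite{SYZ} predict that mirror pairs come from dual torus fibrations. Ruan's theorem reconciles the two pictures in symplectic topology. His proof carries the moment map of the toric boundary to the hypersurface along a singular gradient flow, analysed in \cite{R2}. The resulting singular locus is a union of amoebas, which he then deforms symplectically to a graph using \cite{R2,R3}.

Topological fibrations have been studied by Zharkov \cite{Z}, Gross \cite{G}, Haase and Zharkov \cite{HZ}, and Ruddat and Zharkov \cite{RZ}. Casta\~no-Bernard and Matessi \cite{CM} glue Lagrangian local models into compact symplectic manifolds, with a partly thickened singular locus. Evans and Mauri \cite{EM} give a local model for the negative vertex whose singular locus is a graph. Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP} fibre a generic region of any maximal degeneration. For the theorem itself we know of no earlier proof other than Ruan's.

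The setting is that of \cite[\S6.1]{R}. Let $M,N$ be dual lattices of rank $4$, let $\Delta\subset M_\R$ be reflexive, and let $\Delta^\vee=\{n:\la m,n\ra\ge-1\text{ for all }m\in\Delta\}$. Let $\A\subset\partial\Delta$ and $\A^\vee\subset\partial\Delta^\vee$ be sets of lattice points containing all those in the $2$-skeletons. Weights $v=(v_n)$ and $w=(w_m)$ define polytopes
\begin{align*}
\Delta_v&=\{p\in M_\R:\ h_n(p):=\la p,n\ra+v_n\ge0\ \text{ for } n\in\A^\vee\},\\
\Delta_w&=\{y\in N_\R:\ \la m,y\ra+w_m\ge0\ \text{ for } m\in\A\}.
\end{align*}
We take $v,w$ to be K\"ahler classes of maximal crepant models. This means that the normal fan of $\Delta_v$ is the cone over a triangulation $T$ of the faces of $\Delta^\vee$ with vertex set $\A^\vee$. Likewise $\Delta_w$ gives a triangulation $S$ of the faces of $\Delta$ with vertex set $\A$. Let $P_v,P_w$ be the toric orbifolds of these fans.

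By a {\em Lagrangian torus fibration with singular locus $\Gamma$} we mean a Lipschitz surjection with two properties. First, $\Gamma$ is the smallest closed set off which the map is a locally trivial bundle of smooth Lagrangian tori. Second, every fibre over $\Gamma$ is a finite union of isotropic submanifolds. The maps in \cite{R} are also Lipschitz.

\begin{thm}\label{main}
Let $X\subset P_v$ and $Y\subset P_w$ be smooth anticanonical hypersurfaces that miss the singular points of $P_v$ and $P_w$. Give them any K\"ahler forms in the classes $v$ and $w$. There are Lagrangian torus fibrations
\[
X\longrightarrow\partial\Delta_v,\qquad Y\longrightarrow\partial\Delta_w,
\]
whose singular loci are trivalent graphs $\Gamma$ and $\Gamma'$, and a natural homeomorphism $\phi:\partial\Delta_w\to\partial\Delta_v$ with $\phi(\Gamma')=\Gamma$. For $b\notin\Gamma'$ the fibres are naturally dual. More precisely, there is a perfect pairing
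\[
H_1(X_{\phi(b)};\Z)\times H_1(Y_b;\Z)\longrightarrow\Z,
\]
locally constant in $b$, and each of the two fibres is identified with its $H_1\otimes\R/\Z$, continuously in $b$.
\end{thm}

Generic hypersurfaces satisfy the hypothesis. So the theorem includes the generic mirror pairs near the large complex and large radius limits considered in \cite{R}.

The proof avoids both the singular flow and the deformation of amoebas. By Moser's theorem we may discard the small monomials in the equation of $X$. The resulting model is locally invariant under a $2$-torus, except near finitely many points of the base, the negative vertices. Away from these points the fibration is the moment map followed by a retraction onto $\partial\Delta_v$, and its fibres are explicit graphs. Around each negative vertex we place a box, over whose boundary the local symmetry forces a Liouville field to point outward. The flow of this field fills in the box. From the literature we use only standard toric geometry and Morse theory, the theorems of Moser and Arnold--Liouville, and the description of toric K\"ahler metrics recalled in \S\ref{kahler}.

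\medskip\noindent{\bf Remark:} Like \cite[Theorem 1.1]{R}, Theorem \ref{main} does not prescribe the shape of the singular fibres. Ours are of Ruan's type I over the edges of $\Gamma$ and of his type III over the positive vertices. Over a negative vertex we get the skeleton of a Stein domain, and we do not claim that it is homeomorphic to his type II fibre.

\medskip
Section 2 collects toric facts. Section 3 constructs the model of $X$, and Section 4 its fibration. Section 5 identifies the two bases, and Section 6 proves the duality of the fibres.

\medskip\noindent{\bf Note:} Several of the ideas are borrowed. Cutting off monomials goes back to \cite{Z,M,Ab} and is combined with symplectic reduction in \cite{AAK}. The test for a zero set to be symplectic is Donaldson's \cite{D}. Stretching a toric metric by a large convex function is studied in \cite{BFMN}. The indexing of the base by pairs of simplices and the use of a transverse foliation are in \cite{HZ}, and the lattices of Section 6 are in \cite{R,HZ}. Coning off a fibration by a Liouville flow is the idea of \cite{EM}. Our contribution is a model of the compact hypersurface in which these ideas apply directly, with no local models to be matched.

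\section{Toric preliminaries}

\subsection{Faces and monomials}

Write $P=P_v$, $B=\partial\Delta_v$ and $\T=N_\R/2\pi N$. We identify a simplex with its set of vertices. A simplex $\tau\in T$ determines a face $E_\tau=\{h_n=0,\ n\in\tau\}$ of $\Delta_v$, an orbit $O_\tau\subset P$, and the subtorus $\T_\tau\subset\T$ spanned by $\tau$. It also determines the nonempty face
\[
\Delta_\tau=\{m\in\Delta:\la m,n\ra=-1\text{ for all }n\in\tau\},\qquad \dim\Delta_\tau\le\dim E_\tau=4-|\tau|.
\]
Let $V_n$ be the interior of the facet $E_n$, and let $B^{(2)}=B\setminus\bigcup V_n$.

Each $m\in\Delta\cap M$ gives an anticanonical section $s_m$, vanishing to order $\la m,n\ra+1$ along the divisor of $n$. The ratio $s_m/s_0$ is the character $m$, and $s_0$ cuts out the toric boundary. On $O_\tau$ the section $s_m$ has no zero if $m\in\Delta_\tau$, and vanishes identically otherwise.

\begin{lm}\label{comb}
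(i) If $\Delta_\tau$ is not a point, then $P$ is smooth along $O_\tau$. If $|\tau|\ge2$ and $\{m,m'\}\subset\Delta_\tau$ is an edge of $S$, then $m'-m$ is primitive.

(ii) For $x\in N_\R/\R\tau$ consider the numbers $\la m,x\ra-w_m$ for $m\in\A\cap\Delta_\tau$, which are defined up to a common constant. The maximizers form a simplex of $S$. Each simplex $\sigma\subset\Delta_\tau$ arises in this way on a nonempty, relatively open convex polyhedron of codimension $|\sigma|-1$.

(iii) If $\sigma\subset\A\cap\Delta_\tau$ is not a simplex of $S$, then for every $x$ some $m\in\sigma$ misses the maximum by at least a positive constant independent of $x$.
\end{lm}
\begin{pf}
In (i), each simplex in question lies in a $2$-skeleton, so its only lattice points are its vertices. By Pick's theorem it is unimodular. Since $\tau$ lies in a hyperplane $\la m,\cdot\ra=-1$ with $m\in M$, it is part of a basis of $N$.

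The function $-\min_{y\in\Delta_w}\la\cdot,y\ra$ is convex on $\Delta_\tau$ and takes the values $w_m$ on $\A$. Its domains of linearity are the simplices of $S$, and (ii) describes its subdifferentials. In (iii), its value at the barycentre of $\sigma$ is less than the mean of the $w_m$ over $\sigma$. The difference is the required constant.
\end{pf}

\subsection{A K\"ahler form that is flat on large regions}\label{kahler}

We use the following case of \cite[Theorems 1 and 2]{A} and \cite[Theorem 9.4]{LT}. Let $u_0=\frac12\sum h_n\log h_n$, and suppose that $u-u_0$ is smooth and convex on the closed polytope $\Delta_v$. Then $P$ has an invariant orbifold K\"ahler form $\omega$ in the class $v$, with moment map $\mu:P\to\Delta_v$, such that on the open orbit
\[
\omega=dp\wedge d\theta,\qquad x=\nabla u(p),\qquad p=\mu.
\]
Here $x+i\theta$ are the logarithmic coordinates. On $O_\tau$ the same formulas hold with $u|_{E_\tau}$ in place of $u$ and with $x\in N_\R/\R\tau$. We regard $\T$-invariant functions on $P$ as functions on $\Delta_v$.

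Fix a Euclidean product on $M_\R$. It identifies $N_\R/\R\tau$ with $\tau^\perp$.

\begin{lm}\label{flat}
Given a compact subset of each $2$-dimensional orbit, one can choose $u$ and $A>0$ so that $x=A(p-p_E)$ near these subsets, where $p_E$ is a point of the corresponding face $E$. The metric of the orbit is $A^{-1}(dx^2+d\theta^2)$ there.
\end{lm}
\begin{pf}
Pick $p_E$ in the interior of each $2$-face $E$, and let $h_E$ be the sum of the two $h_n$ that vanish on $E$. For large $k$, the affine function $-p_E\cdot p-kh_E(p)$ exceeds at $p_E$ the corresponding functions of the other $2$-faces. Mollify the maximum of these functions with a narrow even kernel and add $\frac12|p|^2$. The result $u_1$ has Hessian at least the identity, and equals $\frac12|p-p_E|^2$ plus a constant near $p_E$ in $E$.

Let $u_2$ be smooth on $M_\R$ and equal to $u_0$ near $p_E$ in $E$, for every $E$. Take $u=u_0-u_2+Au_1$. For large $A$ the function $u-u_0$ is convex. We have $x=A(p-p_E)$ on a neighbourhood of $p_E$ in $E$ that does not depend on $A$. As $A\to\infty$, this neighbourhood exhausts the $x$-plane.
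\end{pf}

\section{A symplectic model of the hypersurface}

\subsection{The graph and the boxes}\label{boxes}

For $m\in\A$, and constants $R$ large and $\eps$ small, put
\[
G_m=e^{-Rw_m}s_m,\qquad \rho_m=\frac{|G_m|}{\max_{m'\in\A}|G_{m'}|},\qquad \sigma(p)=\{m:\rho_m(p)\ge\eps\}.
\]
The $\rho_m$ are continuous, so $\sigma(p')\subset\sigma(p)$ for $p'$ near $p$. On $E_\tau$ we have $\sigma(p)\subset\Delta_\tau$. We call $m$ {\em leading} at $p$ if $\rho_m(p)=1$.

Let $U_m\subset B$ be the open set where $m$ alone is leading, and define
\[
\Gamma=B\setminus\Big(\bigcup U_m\cup\bigcup V_n\Big).
\]
Thus $\Gamma$ consists of the points of $B^{(2)}$ with at least two leading monomials. On each $2$-face $E_\tau$ it is dual to the triangulation of $\Delta_\tau$, as in \cite[\S6.3]{R}.

A {\em negative vertex} is a point $c\in B^{(2)}$ with three leading monomials $m_0,m_1,m_2$. It is interior to a $2$-face $E_\tau$, with $\tau=\{n_1,n_2\}$. Put $y=x-x(c)\in\tau^\perp$, so that $|G_{m_i}/G_{m_j}|=\exp((m_i-m_j)\cdot y)$ on $O_\tau$.

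Translate the triangle $m_0m_1m_2$ into $\tau^\perp$ so that its {\em incentre} is the origin, and call the new vertices $\bar m_i$. Let $\nu_i$ be the outer unit normal of the side opposite $\bar m_i$, and put
\[
q_i=\nu_i\cdot y,\qquad Q=\max_i q_i .
\]
The sublevel sets of $Q$ are dilates of this triangle. For $\{i,j,k\}=\{0,1,2\}$, the sector $\{q_i=Q\}$ is spanned by $\bar m_j$ and $\bar m_k$. Each side subtends an obtuse angle at the incentre, so $\bar m_i\cdot y\le0$ on this sector. Also $\max_l\bar m_l\cdot y\ge\kappa Q$ for some $\kappa>0$. Hence
\begin{equation}\label{decay}
\rho_{m_i}\le e^{-\kappa Q}\quad\text{where } q_i=Q.
\end{equation}
The constant $\kappa$, and all constants written $C$, depend only on $\Delta$ and the Euclidean product. We now make the following choices, in order.
\begin{enumerate}
\item Take $L$ large, as required in Lemma \ref{core}.
\item Take $\eps$ small, as required in Lemma \ref{curve}, and such that $|G_{m_i}/G_{m_j}|>3\eps$ on $\{Q\le L\}$. Then take $L'>L$ with $e^{-\kappa L'}<\eps$.
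\item Take $R$ so large that $\sigma(p)$ is a simplex of $S$ for all $p\in B$, that the triangles $\{Q\le L'\}$ of the negative vertices are disjoint, and that $\sigma(p)\subset\{m_0,m_1,m_2\}$ on each of them. Lemma \ref{comb} allows this.
\item Take $u$ and $A$ from Lemma \ref{flat} so that $y=A(p-c)$ near each triangle $\{Q\le L'\}$.
\end{enumerate}
By (\ref{decay}), a point of $B^{(2)}$ with $|\sigma(p)|\ge3$ is interior to one of these triangles.

Extend $\nu_i$ from $\tau^\perp$ to a linear function $\nu_i\in N_\R$ that vanishes on $m_j$ and $m_k$. This is possible because $\nu_i\cdot(m_j-m_k)=0$. Extend $q_i$ as $A\la p-c,\nu_i\ra$, and $Q$ as $\max q_i$. Put $h=h_{n_1}-h_{n_2}$, and define the {\em box}
\[
D_c=\{p\in B:\ Q\le L',\ h_{n_1}\le\delta,\ h_{n_2}\le\delta\}.
\]
For small $\delta$ the boxes are disjoint $3$-balls, and $D_c$ is the cone over $\partial D_c$ with apex $c$. Its boundary has three {\em sides} $q_i=L'$ and two {\em ends} $h=\pm\delta$. The set $\Gamma\cap D_c$ consists of three straight segments from $c$ to $\partial D_c$. Decreasing $\delta$, we have
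\begin{equation}\label{sides}
\sigma(p)\subset\{m_0,m_1,m_2\}\ \text{ near }D_c,\qquad m_i\notin\sigma(p)\ \text{ near the $i$-th side}.
\end{equation}
Let $B^\circ$ be $B$ with the interiors of the boxes removed.

\subsection{The retraction and the cutoff}

\begin{lm}\label{xi}
Near $B$ in $\Delta_v$ there is a smooth vector field $\xi$ such that

(a) $\xi(p)$ lies in the affine span of $\sigma(p)$;

(b) $\xi|G_m/G_{m'}|=0$ wherever $\rho_m,\rho_{m'}\ge2\eps$.
\end{lm}
\begin{pf}
Both conditions are convex, so by a partition of unity it suffices to work near a point $b\in B$. Let $\sigma_0=\{m:\rho_m(b)\ge2\eps\}$. Near $b$ we have $\{m:\rho_m(p)\ge2\eps\}\subset\sigma_0\subset\sigma(p)$.

The differences of elements of $\sigma_0$ span a space $\Pi$ parallel to every facet through $b$. So $\Hess u(\Pi,\cdot)$ is smooth near $b$, and it is positive definite on $\Pi$. Let $\xi$ be the unique vector in the affine span of $\sigma_0$ with $\Hess u(\Pi,\xi)=0$. Then (b) holds because $\xi\log|G_m/G_{m'}|=\Hess u(m-m',\xi)$.
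\end{pf}

Near $E_n$ we have $\sigma(p)\subset\Delta_n$, so $\xi h_n=-1$ by (a). Flowing from $p$ for time $\min_n h_n(p)$ therefore defines a Lipschitz retraction $r$ of a collar onto $B$. We give $B$ the smooth structure of the space of flow lines, so that $r$ is a submersion. On each $V_n$ this is the usual smooth structure.

Fix a smooth function $\chi:[0,\infty]\to[0,1]$ equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty]$. Put
\[
\chi_m=\prod_{m'\in\A}\chi\big(\eps^{-1}|G_m/G_{m'}|\big),
\]
understood as $0$ where $\rho_m<2\eps$. This is a smooth function on $P$, equal to $1$ where $\rho_m\ge3\eps$. By (b), it is constant along the flow lines of $\xi$.

The ends of the boxes and the set $\{b\in B^\circ:|\sigma(b)|\ge3\}$ are compact and miss $B^{(2)}$. Choose a smooth $\beta:B\to[0,1]$ that vanishes near them and equals $1$ near $B^{(2)}$. Extend it as $\beta\circ r$ near $B$, and then smoothly to $\Delta_v$. For $0\le a\le1$ and $t>0$ define
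\[
G^a=\sum_{m\in\A}(1-a+a\beta\chi_m)\,G_m,\qquad X^a_t=\{s_0=tG^a\}\subset P.
\]
Then $X_t^0$ is a complex anticanonical hypersurface, and $X_t^1$ will be our model. As $t\to0$, all $X_t^a$ approach the toric boundary.

Near a point where $m$ is leading, $X_t^a$ is the zero set of
\begin{equation}\label{eqn}
F=\zeta-tg,\qquad \zeta=s_0/G_m,\qquad g=G^a/G_m.
\end{equation}

\subsection{The model is symplectomorphic to $X$}

For a complex function $F$ on a K\"ahler manifold, put $\br F=|\partial F|^2-|\bar\partial F|^2$. With the norms suitably normalized, this is the Poisson bracket of the real and imaginary parts of $F$. So $\{F=0\}$ is a smooth symplectic submanifold if $\br F>0$ along it.

\begin{lm}\label{curve}
Let $z\in O_\tau$ with $|\tau|\ge2$, let $m$ be leading at $z$, and suppose that $g(z)=0$. Then at $z$
\[
\br{g|_{O_\tau}}>0,\qquad |\bar\partial g|=|\bar\partial(g|_{O_\tau})| .
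\]
If $z$ lies over a triangle $\{Q\le L'\}$, then $\br{g|_{O_\tau}}\ge A/C$.
\end{lm}
\begin{pf}
First use the metric $dx^2+d\theta^2$ on $O_\tau$. In it the logarithmic derivatives of the ratios of monomials are bounded by $C$, and hence so are the derivatives of the $\chi_{m'}$. The coefficient of $G_{m'}$ in $G^a$ is $1$ where $\rho_{m'}\ge3\eps$. So, with $\sigma=\sigma(\mu(z))$,
\[
g|_{O_\tau}=1+\sum_{m'\in\sigma\setminus m}G_{m'}/G_m+\text{error},
\]
where the error and its first derivatives at $z$ are at most $C\eps$. The sum has at most two terms. Since $g(z)=0$, one of them has modulus at least $1/3$. The exponents $m'-m$ are linearly independent. Therefore, for small $\eps$,
\[
|\partial(g|_{O_\tau})|\ge1/C,\qquad |\bar\partial(g|_{O_\tau})|\le C\eps .
\]
Over a triangle the K\"ahler metric is $A^{-1}$ times this metric, which gives the last assertion. Elsewhere $\sigma$ has two elements, both with $\rho>3\eps$, and all other monomials have $\rho<\eps$. Then the coefficients are constant near $z$ and $g$ is holomorphic, so $\br{g|_{O_\tau}}>0$ in any metric.

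Finally, $\bar\partial g$ is a combination of the $\bar\partial\chi_{m'}$. The $\chi_{m'}$ are $\T$-invariant, and $\T_\tau$ fixes no nonzero covector on the normal space of $O_\tau$. So $\bar\partial g$ vanishes on that normal space.
\end{pf}

\begin{prop}\label{model}
For small $t$, the set $X_t^1$ is a smooth symplectic submanifold of $P\setminus\operatorname{Sing}P$, symplectomorphic to the hypersurface $X$ of Theorem \ref{main}.
\end{prop}
\begin{pf}
If $P$ is singular along $O_\tau$, then $\Delta_\tau$ is a single vertex $m$ by Lemma \ref{comb}. On $O_\tau$ we then have $G^a=G_m\ne0=s_0$. So every $X_t^a$ misses $\operatorname{Sing}P$.

Consider a sequence of points $z_t\in X_t^{a_t}$ with $t\to0$, $a_t\to a$ and $z_t\to z\in O_\tau$. Use (\ref{eqn}) with $m$ leading at $z$. We claim that
\begin{equation}\label{limit}
\liminf\, t^{-2}\br F(z_t)\ \ge\
\begin{cases}\br{g|_{O_\tau}}(z)&\text{if }|\tau|\ge2\text{ and }g(z)=0,\\ +\infty&\text{otherwise.}\end{cases}
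\end{equation}
We have $t^{-2}\br F=|t^{-1}\partial\zeta-\partial g|^2-|\bar\partial g|^2$, and $dg$ is bounded. In a suitable orbifold chart $\zeta=\zeta_1\cdots\zeta_k$, where $k=|\tau|$ and the $\zeta_i$ are coordinates cutting out $O_\tau$. There are three cases.
\begin{itemize}
\item If $k=1$, then $|\partial\zeta|$ is bounded below.
\item If $k\ge2$ and $g(z)\neq0$, then $|\zeta|$ is of order $t$. So $|\partial\zeta|$ is at least of order $|\zeta|/\min|\zeta_i|\ge|\zeta|^{1-1/k}\gg t$.
\item If $k\ge2$ and $g(z)=0$, restrict to the slices where all $\zeta_i$ are constant, on which $\partial\zeta$ vanishes. This gives $\liminf|t^{-1}\partial\zeta-\partial g|\ge|\partial(g|_{O_\tau})|(z)$, and Lemma \ref{curve} accounts for $\bar\partial g$.
\end{itemize}
This proves (\ref{limit}). By Lemma \ref{curve} and compactness, for small $t$ the $X_t^a$ with $0\le a\le1$ form a smooth family of closed symplectic submanifolds.

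The anticanonical sections whose zero sets are smooth and miss $\operatorname{Sing}P$ form a Zariski open set, which is connected. So the family continues from $X_t^0$ to $X$. On $X$, join $\omega$ linearly to the given K\"ahler form. The cohomology class is constant throughout, and Moser's theorem applies.
\end{pf}

\section{The Lagrangian torus fibration}

From now on $X$ denotes $X_t^1$, and $a=1$. We will decrease $t$ finitely many times. For small $t$, the set $\mu(X)$ lies in the collar, and we put
\[
f_0=r\circ\mu:X\to B,\qquad X_b=f_0^{-1}(b).
\]

\subsection{The fibration outside the boxes}

\begin{prop}\label{outside}
Let $b\in B^\circ$ lie on the facet $E_n$.

(i) If $b\notin\Gamma$, then near $X_b$ the map $f_0$ is a smooth submersion with Lagrangian fibres, and $\theta:X_b\to\T/\T_n$ is a diffeomorphism.

(ii) If $b\in\Gamma$, then $X_b$ is a union of two isotropic submanifolds. It is a circle times a pinched $2$-torus (type I) when $b$ is interior to a $2$-face. It is a $3$-torus with a $2$-torus collapsed to a point (type III) when $b$ lies on an edge of $\Delta_v$.
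\end{prop}
\begin{pf}
Let $b_0\in B^\circ$ be interior to $E_\tau$, and let $m$ be leading at $b_0$. Take a small neighbourhood $\Omega$ of $b_0$ in $\Delta_v$ that is a flow box for $\xi$. We may assume that $\Omega$ meets only the facets through $b_0$, and that on $\Omega$ we have $\rho_m>2\eps$ and $\sigma(p)\subset\sigma(b_0)\subset\Delta_\tau$. By the choice of $\beta$, we may also assume that either $\beta=0$ on $\Omega$ or $|\sigma(b_0)|\le2$.

Use (\ref{eqn}) on $\mu^{-1}(\Omega)$. By Lemma \ref{xi}(b), $g$ depends only on $b=r(p)$ and $\theta$. It is $\T_\tau$-invariant. Moreover
\[
\zeta=|\zeta|e^{-i\la m,\theta\ra},\qquad \log|\zeta|=\tfrac12\sum_{n\in\tau}\log h_n+(\text{a smooth function of }p).
\]
Since $\xi h_n=-1$, for small $\Omega$ the modulus $|\zeta|$ increases from $0$, without critical points, as we move inward along a flow line. For $n\in\tau$ the circle $\T_n$ rotates $\zeta$ with weight one. Hence $(b,\ \theta\bmod\T_n,\ \zeta)$ are smooth coordinates on the part of $\mu^{-1}(\Omega)$ over $V_n\cup\operatorname{int}\Delta_v$. In these coordinates $X$ is the graph
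\[
\zeta=t\,g(b,\theta).
\]
Cover $B^\circ$ by finitely many such $\Omega$. Take $t$ so small that, for each of them, the graph lies within the range of $\zeta$ and $f_0^{-1}(\Omega\cap B)\subset\mu^{-1}(\Omega)$.

If $b\in V_n$, then $X_b$ and the nearby fibres are graphs over $\T/\T_n$. Suppose next that $b\in B^{(2)}$. Then $\beta(b)=1$, and $g(b,\cdot)$ has at most two terms. A leading term is not cut off, so $g(b,\cdot)$ has a zero exactly when $b\in\Gamma$. For $b\notin\Gamma$ we have $\zeta\ne0$ on $X_b$ and the nearby fibres, so they are again graphs over $\T/\T_n$. In both cases $f_0$ is the coordinate projection, hence a submersion.

Now let $b\in\Gamma$ be interior to $E_{\tau'}$, with leading monomials $m',m''$. The zero set of $g(b,\cdot)$ in $\T/\T_n$ is $\{\la m'-m'',\theta\ra=\pi\}$, a single $2$-torus by Lemma \ref{comb}(i). Off this torus $X_b$ is a graph. Over it $\zeta=0$, and $X_b$ lies in the isotropic orbit $\mu^{-1}(b)=\T/\T_{\tau'}$. So $X_b$ is obtained from $\T/\T_n$ by collapsing the orbits of $\T_{\tau'}/\T_n$ in that $2$-torus. These orbits are parallel circles if $|\tau'|=2$, and the whole $2$-torus if $|\tau'|=3$.

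It remains to show that the graphs are Lagrangian. If $\beta=0$ on $\Omega$, they are $\T$-orbits in a toric divisor. Otherwise consider the subtorus annihilating $\sigma(b_0)$, which has dimension at least $2$. It preserves each fibre, and it acts freely on the graph because it meets $\T_n$ trivially. By Lemma \ref{xi}(a) its moment map is constant along $\xi$, hence on each fibre. So each tangent space of a fibre is $\omega$-orthogonal to a subspace of itself of codimension at most one. Such a space is isotropic.
\end{pf}

\subsection{The fibration inside a box}

Fix a negative vertex $c$, keep the notation of \S\ref{boxes}, and let $W=f_0^{-1}(D_c)$. Since $h_{n_1}(c)=h_{n_2}(c)=0$, the primitive $\lambda=\la p-c,d\theta\ra$ of $\omega$ is smooth over a neighbourhood of $D_c$ in $\Delta_v$. Its Liouville field $\tilde Z=(p-c)\cdot\partial_p$ is tangent to the toric strata there. Let $Z$ be the Liouville field of $\lambda|_X$, and let $\Phi^\ell$ be its flow.

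For $\nu\in N_\R$, the function $H_\nu=\la p-c,\nu\ra$ generates the action of $\nu$ and satisfies $\tilde ZH_\nu=H_\nu$. We claim that
\begin{equation}\label{scale}
|ZH_\nu-H_\nu|\le\frac{|dF(\nu)|\,|dF(\tilde Z)|}{\br F}.
\end{equation}
Indeed, $\tilde Z-Z$ is $\omega$-orthogonal to $X$, so it is a combination of the Hamiltonian fields of $\operatorname{Re}F$ and $\operatorname{Im}F$. Applying $dF$ shows that the vector of coefficients has length $|dF(\tilde Z)|/\br F$. Applying $dH_\nu$ then gives (\ref{scale}).

If $\nu$ annihilates $\sigma(p)$, then $dF(\nu)=0$ and $\xi H_\nu=0$. Apply this to $n_1-n_2$ and to $\nu_i$, using (\ref{sides}). For small $t$ we obtain
\begin{gather*}
Zh=h\ \text{ and }\ h\circ f_0=h\circ\mu\quad\text{near }W,\\
Zq_i=q_i\ \text{ and }\ q_i\circ f_0=q_i\circ\mu\quad\text{near the preimage of the $i$-th side}.
\end{gather*}
So $W$ is a compact domain bounded by the hypersurfaces $q_i=L'$ and $h=\pm\delta$, and $Z$ points strictly outward along each of them. The {\em core} $K=\bigcap_{\ell\ge0}\Phi^{-\ell}(W)$ is compact and invariant under the flow. The map $(z,\ell)\mapsto\Phi^{-\ell}(z)$ is a homeomorphism $\partial W\times[0,\infty)\to W\setminus K$.

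\begin{lm}\label{core}
For small $t$ we have $h=0$ and $Q<L$ on $K$.
\end{lm}
\begin{pf}
Since $Zh=h$ and $K$ is compact and invariant, $h=0$ on $K$. Suppose that, along a sequence $t\to0$, the maximum of $Q$ on $K$ is at least $L$. Let it be attained at $z_t$, with $q_i(z_t)=Q(z_t)$. Then $q_i$ is maximal at $z_t$ along the trajectory through $z_t$, so $Zq_i(z_t)=0$. As $q_i=AH_{\nu_i}$, inequality (\ref{scale}) gives
\begin{equation}\label{max}
Q\le A\,\frac{|dF(\nu_i)|\,|dF(\tilde Z)|}{\br F}\quad\text{at }z_t.
\end{equation}
Pass to a subsequence with $i$ fixed and $z_t\to z$. Because $h=0$, the point $z$ lies in $O_\tau$, and $L\le Q(z)=q_i(z)\le L'$. By (\ref{decay}), some $m_j$ with $j\ne i$ is leading at $z$. Use it in (\ref{eqn}).

The vector $\nu_i$ annihilates $m_j$ and $m_k$. Hence $dF(\nu_i)=-t\,dg(\nu_i)$, and only the term of $m_i$ contributes. By (\ref{decay}), $|dg(\nu_i)|\le Ce^{-\kappa Q}$ at $z$.

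Since $\tilde Z$ is tangent to the toric divisors, $d\zeta(\tilde Z)/\zeta$ is bounded. Since $\zeta=tg$ on $X$, it follows that $t^{-1}dF(\tilde Z)$ is bounded, and that it tends to $-dg(\tilde Z)(z)$ if $g(z)=0$. On $O_\tau$ we have $\tilde Z=y\cdot\partial_y$, so $|dg(\tilde Z)|\le CQ$ at $z$.

If $g(z)\ne0$, the right side of (\ref{max}) tends to $0$ by (\ref{limit}), which is absurd. If $g(z)=0$, then (\ref{limit}) and Lemma \ref{curve} give $\liminf t^{-2}\br F\ge A/C$. The factor $A$ cancels in (\ref{max}), and we get $Q\le CQe^{-\kappa Q}$ at $z$. This is impossible for $Q\ge L$, once $L$ is large in terms of $C$ and $\kappa$.
\end{pf}

Near the triangle $\{Q\le L\}$ we have $\beta=\chi_{m_0}=\chi_{m_1}=\chi_{m_2}=1$, and the other $\chi_m$ vanish. So by Lemma \ref{core}, for small $t$ the model $X$ is a complex hypersurface near $K$. The function
\[
\psi=\la p-c,\nabla u\ra-u
\]
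is smooth over a neighbourhood of $D_c$, because the logarithmic terms of $n_1$ and $n_2$ cancel. It satisfies $d\psi=\la p-c,dx\ra$, so that $d^c\psi=\lambda$. Hence near $K$ the field $Z$ is the gradient of the K\"ahler potential $\psi|_X$.

Take $\ell$ so large that $W_1=\Phi^{-\ell}(W)$ lies in this complex region. The critical points of $\psi|_{W_1}$ lie in $K\subset\operatorname{int}W_1$. Make $\psi|_{W_1}$ Morse by a $C^2$-small change supported in $\operatorname{int}W_1$. This changes $\lambda$, $\omega$ and $Z$ only inside $W_1$. By Moser's theorem it does not change $X$ up to symplectomorphism. We keep the same notation.

The new core $K$ is the union of the stable manifolds of the finitely many critical points in $W_1$. These are isotropic: as $\ell\to\infty$, the map $\Phi^\ell$ contracts their tangent vectors, while $(\Phi^\ell)^*\omega=e^\ell\omega$.

Do this for every box. Define $f:X\to B$ by $f=f_0$ over $B^\circ$, and on each $W$ by
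\[
f(K)=c,\qquad f(\Phi^{-\ell}z)=c+e^{-k\ell}\big(f_0(z)-c\big)\quad(z\in\partial W,\ \ell\ge0).
\]
Here $k$ is a constant so large that $\|d\Phi^\ell\|\le e^{k\ell}$ along trajectories in $W$.

\begin{thm}\label{fib}
The map $f$ is a Lagrangian torus fibration with singular locus $\Gamma$.
\end{thm}
\begin{pf}
The map is continuous, since the sets $\Phi^{-\ell}(W)$ shrink to $K$. By the choice of $k$, its local Lipschitz constants are uniformly bounded off the cores, on each of which it is constant. So it is Lipschitz.

Over $B^\circ$ apply Proposition \ref{outside}. Over $D_c\setminus\{c\}$ the map $f$ is the product of $f_0|_{\partial W}$ with an interval. Its fibres there are the images of fibres over $\partial D_c\subset B^\circ$ under the maps $\Phi^{-\ell}$, which rescale $\omega$. The set $\Gamma\cap D_c$ is the cone over $\Gamma\cap\partial D_c$. So $f$ is a bundle of smooth Lagrangian tori over $B\setminus\Gamma$, and its fibres over $\Gamma$ are finite unions of isotropic submanifolds. The fibres of types I and III are not tori, and they lie over a dense subset of $\Gamma$. Hence no smaller closed set will do.
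\end{pf}

\section{Identification of the two bases}

Call $\sigma\in S$ and $\tau\in T$ {\em incident} if $\la m,n\ra=-1$ for all $m\in\sigma$ and $n\in\tau$. For such a pair, let $C(\sigma,\tau)$ be the set of interior points of $E_\tau$ whose set of leading monomials is $\sigma$. By Lemma \ref{comb}(ii), these sets partition $B$. In the coordinate $x$, each is a relatively open convex polyhedron of dimension $5-|\sigma|-|\tau|$.

\begin{prop}\label{cells}
The $C(\sigma,\tau)$ are the open cells of a regular CW decomposition of $B$. The closure of $C(\sigma,\tau)$ is the union of the $C(\sigma',\tau')$ with $\sigma'\supset\sigma$ and $\tau'\supset\tau$.
\end{prop}
\begin{pf}
The space $\Delta_v=P/\T$ is a union of cubes $[0,\infty]^4$, one for each maximal simplex of $T$ (compare \cite[\S4.1]{F}). A point with finite coordinates $(x_n)$ is $x=-\sum x_nn$, and $E_\tau$ is given by $x_n=\infty$ for $n\in\tau$. On a cube the $|G_m|$ are proportional to
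\[
\exp\Big(-Rw_m-\sum_n x_n\big(\la m,n\ra+1\big)\Big),
\]
and for some $m$ the sum vanishes identically. So for large $J$, the set of leading monomials does not change when a coordinate varies in $[J,\infty]$.

Apply to every coordinate a homeomorphism $[0,\infty]\to[0,2J]$ that fixes $[0,J]$. This identifies $E_\tau$ with the compact set $K_\tau\subset N_\R/\R\tau$ where the remaining coordinates are at most $2J$. It carries the union of cells in the statement to $K_\tau\cap\bar\Pi$, where $\Pi$ is the polyhedron $C(\sigma,\tau)$.

Fix $x_0\in\Pi$. The faces of $\partial K_\tau$ lie in finitely many hyperplanes $x_n=2J$. For large $J$, the point $x_0$ is strictly on the inner side of each. So every ray from $x_0$ crosses $\partial K_\tau$ exactly once, at a point depending continuously on the ray. Since $\Pi$ is convex, $K_\tau\cap\bar\Pi$ is radially homeomorphic to a closed ball. Its interior corresponds to $C(\sigma,\tau)$.
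\end{pf}

The set $U_m$ is the union of the cells with $\sigma=\{m\}$, and $V_n$ is the union of those with $\tau=\{n\}$. So $\Gamma$ is the union of the cells with $|\sigma|,|\tau|\ge2$. It is a trivalent graph. Its edges have $(|\sigma|,|\tau|)=(2,2)$, its negative vertices $(3,2)$, and its positive vertices $(2,3)$.

Now exchange the roles of $(\Delta,w)$ and $(\Delta^\vee,v)$. Theorem \ref{fib} gives a fibration of $Y$ over $B'=\partial\Delta_w$, with singular locus $\Gamma'$. The open facets of $B'$ are $V'_m$, and the regions with a single leading monomial are $U'_n$. The cells $C'(\tau,\sigma)$ of $B'$ are indexed by the same incident pairs, with the same closure relation. A regular CW complex is homeomorphic, cell by cell, to the order complex of its poset of cells. We conclude:

\begin{thm}\label{base}
There is a homeomorphism $\phi:B'\to B$ taking each $C'(\tau,\sigma)$ to $C(\sigma,\tau)$. It satisfies
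\[
\phi(\Gamma')=\Gamma,\qquad \phi(V'_m)=U_m,\qquad \phi(U'_n)=V_n,
\]
and it exchanges positive and negative vertices.
\end{thm}

By the Alexander trick, $\phi$ is unique up to isotopy through such homeomorphisms. In this sense it is natural. Proposition \ref{cells} also shows that the pair $(B,\Gamma)$ does not depend on our choices, up to a homeomorphism preserving the faces.

\section{Duality of the fibres}

The set $B\setminus\Gamma$ is covered by the disjoint sets $U_m$ and the disjoint sets $V_n$. If $U_m$ meets $V_n$, then $\la m,n\ra=-1$, so the projection $m^\perp\to N/\Z n$ is an isomorphism, where $m^\perp\subset N$. Let $\Lambda$ be the local system that equals $m^\perp$ on $U_m$ and $N/\Z n$ on $V_n$, glued by these projections. From now on $X_b=f^{-1}(b)$.

\begin{prop}\label{lattice}
Over $B\setminus\Gamma$, the local system $H_1(X_b;\Z)$ is $\Lambda$, and the bundle $f$ is isomorphic to $\Lambda\otimes\R/\Z$.
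\end{prop}
\begin{pf}
First let $b\in B^\circ\setminus\Gamma$. If $b\in V_n$, then $\theta$ identifies $H_1(X_b;\Z)$ with $N/\Z n$ by Proposition \ref{outside}.

Suppose that $b\in U_m$ and $\beta(b)\ne0$. Then $g(b,\cdot)/\beta(b)$ is $1$ plus at most one term of modulus less than $1$, so $\operatorname{Re}g>0$. Thus $X_b$ lies in the open orbit, and on it $\la m,\theta\ra=-\arg g$ omits the value $\pi$. Hence $\theta:X_b\to\T$ sends $H_1(X_b;\Z)$ into $m^\perp$. For $n$ with $b\in E_n$, the composite with $m^\perp\to N/\Z n$ is an isomorphism by Proposition \ref{outside}. So $H_1(X_b;\Z)=m^\perp$, compatibly with the gluing of $\Lambda$. These two cases cover $B^\circ\setminus\Gamma$.

Since $g(b,0)\ge0$, the points with $\theta=0$ and $\zeta=tg(b,0)$ form a continuous section over $B^\circ\setminus\Gamma$. By the Arnold--Liouville theorem, the fibres of a proper Lagrangian submersion with torus fibres are principal homogeneous spaces under $H_1\otimes\R/\Z$. The section therefore identifies the bundle with $\Lambda\otimes\R/\Z$ there.

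Finally, $D_c\setminus\Gamma$ is the product of $\partial D_c\setminus\Gamma$ with an interval, and $f$ is a product over it. So both identifications extend over the boxes.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Proposition \ref{model} and Theorem \ref{fib} give the two fibrations, and Theorem \ref{base} gives $\phi$. By Proposition \ref{lattice}, the fibres are the tori of the following lattices.
\[
\begin{array}{c|c|c}
b\in B'\setminus\Gamma'&H_1(X_{\phi(b)};\Z)&H_1(Y_b;\Z)\\ \hline
b\in V'_m&m^\perp\subset N&M/\Z m\\
b\in U'_n&N/\Z n&n^\perp\subset M
\end{array}
\]
In each row the pairing of $M$ with $N$ induces a perfect pairing. On $V'_m\cap U'_n$, the gluing maps identify both pairings with the restriction of $\la\ ,\ \ra$ to $n^\perp\times m^\perp$. So they agree, and define a perfect pairing of local systems on $B'\setminus\Gamma'$. In particular
\[
Y_b\cong\operatorname{Hom}\big(H_1(X_{\phi(b)};\Z),\R/\Z\big)
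\]
is the torus dual to $X_{\phi(b)}$.
\end{pf}

\end{document}
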